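\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathsf S}
\newcommand{\Dc}{\mathsf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\title{Instantaneous signalling and light cones\\ in quantum anharmonic
crystals with several components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which two-component $\phi^4$ lattices with square symmetry
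satisfy a Lieb--Robinson bound in operator norm. For the on-site potential
$x^4+\beta x^2y^2+y^4$, $\beta>-2$, and harmonic coupling, the bound holds
exactly when $\beta\in\{0,2,6\}$. For every other $\beta$, an arbitrarily weak
kick can be detected with probability arbitrarily close to one, at any
distance and after an arbitrarily short time. We also prove a linear light
cone, uniform in the state, for the $O(N)$ model with any number of
components. The proofs use semiclassical analysis on a time scale that depends
on the energy of each site.
\end{abstract}

\section{Introduction}
Let $\Lambda\subset\Z^d$ be finite, and let $x_j\in\R^N$ and
$p_j=-i\nabla_{x_j}$ be the position and momentum of an oscillator at
$j\in\Lambda$. On $L^2((\R^N)^\Lambda)$ we consider
\begin{equation}\label{H}
H_\Lambda=\sum_{j}h_j-\frac12\sum_{j,l}J_{jl}\,x_j\cdot x_l,\qquad
h_j=\frac12|p_j|^2+V(x_j).
\end{equation}
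Here $V$ is a positive definite quartic form, $J_{jj}=J_0\in\R$,
$J_{jl}=J\in\R\setminus\{0\}$ for nearest neighbours, and $J_{jl}=0$
otherwise. This is the $N$-component lattice $\phi^4$ model. The operator
$H_\Lambda$ is essentially self-adjoint on the Schwartz space. We put
$\tau^\Lambda_t(A)=e^{itH_\Lambda}Ae^{-itH_\Lambda}$ and
$W_j(\xi)=e^{i\xi\cdot x_j}$.

Our subject is the \emph{Lieb--Robinson bound}
\begin{equation}\label{LR}
\norm{[\tau^\Lambda_t(W_j(\xi)),W_k(\xi')]}\le C|\xi||\xi'|\,e^{v|t|-|j-k|},
\end{equation}
with $C,v$ independent of $\Lambda,j,k,t,\xi,\xi'$. It limits the speed of
signals in all states at once. Nachtergaele, Raz, Schlein and Sims \cite{NRSS}
proved bounds of this type for harmonic lattices with an on-site perturbation
$V$ such that $V''$ has an integrable Fourier transform. Quartic potentials
are excluded, and the extension to $\phi^4$ lattices is a long-standing
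problem. We study it for oscillators with several components.

Up to a constant factor, the positive definite quartic forms on $\R^2$ with
the symmetry of the square are
$$
V_\beta(x,y)=x^4+\beta x^2y^2+y^4,\qquad\beta>-2.
$$
Our first result shows that for all but three of them there is no light cone
of any shape.

\begin{theorem}\label{thm1}
Let $N=2$ and $V=V_\beta$ with $\beta\notin\{0,2,6\}$. There is a unit vector
$e\in\R^2$ such that, for every connected $\Lambda$, all $j,k\in\Lambda$,
$\kappa\ne0$ and $T>0$,
\begin{align*}
\sup_{0<t<T}\norm{[\tau_t^\Lambda(\tanh(e\cdot x_j)),W_k(\kappa e)]}&=2,\\
\sup_{0<t<T}\ \sup_{|\xi|\le1}\norm{[\tau_t^\Lambda(W_j(\xi)),W_k(\kappa e)]}&=2.
\end{align*}
\end{theorem}

The rotation invariant model behaves in the opposite way.

\begin{theorem}\label{thm2}
Let $N\ge1$ and $V(x)=|x|^4$. Then \eqref{LR} holds with $C$ and $v$ depending
only on $N,d,J,J_0$.
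\end{theorem}

\begin{corollary}\label{cor}
For $V=V_\beta$, the bound \eqref{LR} holds if and only if
$\beta\in\{0,2,6\}$.
\end{corollary}

\begin{remark}
The values $0,2,6$ are those for which a single classical oscillator is
integrable; see Yoshida \cite{Y2}. The light cone of the $O(2)$ model is
destroyed by an arbitrarily small anisotropy, although the potential remains
convex. We include $N=1$ in Theorem \ref{thm2} because the models with
$\beta=0,6$ split into two scalar lattices. Our concern is with $N\ge2$.
\end{remark}

\begin{remark}
In the setting of Theorem \ref{thm1}, let $j\in\Lambda\subsetneq\Lambda'$ with
$\Lambda'$ connected, and let $A=\tanh(e\cdot x_j)$. Since $\tau_t^\Lambda(A)$
commutes with $W_k(e)$ for $k\in\Lambda'\setminus\Lambda$, we have
$\sup_{0<t<T}\norm{\tau_t^{\Lambda'}(A)-\tau_t^\Lambda(A)}\ge1$. Thus the
finite-volume dynamics does not converge in norm, locally uniformly in time.
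\end{remark}

\begin{remark}
The energies of the states used for Theorem \ref{thm1} tend to infinity as
$t\to0$. The theorem does not exclude bounds that depend on the energy.
\end{remark}

Lieb and Robinson \cite{LR} treated spin systems. Harmonic lattices and
perturbations with bounded second derivatives were studied in
\cite{CSE,NRSS,NSSSZ,ALN}. For classical quartic lattices, propagation
estimates for data typical of a thermal state were obtained in
\cite{MPPT,BCDM}. For the Bose--Hubbard model there are light cones under
assumptions on the particle density; see \cite{KVS} and its references. Eisert
and Gross \cite{EG} designed bosonic chains in which signals accelerate. In
Theorem \ref{thm1} the Hamiltonian is a standard one, and the travel time has
infimum zero at every distance. To our knowledge, neither theorem was known
for $N\ge2$.

\subsection{Notations}
When one site is fixed we omit its index. The letter $h$ also denotes the
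function $\frac12|\eta|^2+V(q)$ of $z=(q,\eta)\in\R^{2N}$. Its Hamilton vector
field and flow are $H_h$ and $\Phi_s$. We write $\{A,B\}=AB+BA$ for operators.
The letter $\Sc$ stands for any symbol that stays in a bounded subset of the
Schwartz space as the parameters vary. We fix a cutoff
$\psi\in C_0^\infty((-1,16);[0,1])$ equal to $1$ near $[0,1]$.

\subsection{Strategy of the proof}
An oscillator of energy $a^4$ has amplitude of order $a$, period of order
$1/a$ and effective Planck constant $a^{-3}$. A momentum kick of size $1$ has
relative size $a^{-2}$.

For Theorem \ref{thm2} we decompose each site dyadically in $h$, that is, in
position and momentum together, and follow each piece for about one period at
a time. Such decompositions and time scales are used for Strichartz estimates
by Yajima and Zhang \cite{YZ} and by Mizutani \cite{M}. A neighbour may exert
an arbitrarily large force, but this force oscillates and its time integral is
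bounded. A classical form of this averaging appears in Hairer and Mattingly
\cite{HM}. We prove a version of Egorov's theorem with error $O(a^{-2})$ per
period which uses only the bound on the integral. A time interval of length
one contains $O(a)$ periods, and the integrable flow magnifies each error by
at most $O(a)$. The total effect is therefore bounded independently of $a$.

For Theorem \ref{thm1} we put the oscillators of a path on hyperbolic periodic
orbits. A squeezed state fixes the unstable coordinate with precision better
than $a^{-2}$. A kick of size $1$ then drives the oscillator off its orbit in
time $O(a^{-1}\log a)$, in a direction determined by the sign of the kick. On
leaving, the oscillator gives an impulse of size $1$ to the next one. Each
oscillator is chosen slower than the preceding one by a fixed factor. The
later motion of the preceding oscillator, which we cannot follow, then comes
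too late to matter.

Section 2 contains commutator estimates. Section 3 treats the classical flow
and the quantum evolution over one period. The theorems are proved in
Section 4.

\section{Preliminaries}
For $a\ge1$ put
$$
\hbar=a^{-3},\qquad q=x/a,\qquad\eta=p/a^2,\qquad\Op_a(b)=b^w(x/a,p/a^2).
$$
This is the Weyl quantization in $(q,\eta)$ with Planck constant $\hbar$, and
the on-site operator is $a^4\Op_a(h)$. Let $\mathsf m=(1+h)^{1/4}$, and let
$S(\mathsf m^s)$ be the class of symbols all of whose derivatives are
$O(\mathsf m^s)$. We use the standard calculus \cite{DS,Z}: composition,
inversion of elliptic operators, and the theorems of
Calder\'on--Vaillancourt, Beals and Egorov. In particular, for
$\chi\in C_0^\infty(\R)$,
\begin{equation}\label{FC}
\chi(h/a^4)=\Op_a(\chi\circ h+\hbar\Sc).
\end{equation}
Let $w_a$ be the operator $(1+h/a^4)^{1/4}$. For $b\in S(\mathsf m^s)$, the
operator $w_a^{s'}\Op_a(b)w_a^{-s-s'}$ is bounded uniformly in $a$. By the
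sharp G\aa rding inequality, $\norm{\Op_a(b)}\le1+C\hbar$ for a matrix symbol
$b\in C_0^\infty$ of pointwise norm at most $1$.

\subsection{Commutator estimates}
Let $a_0$ be a large power of $2$, to be chosen in Section 4. For a bounded
operator $B$ on $L^2((\R^N)^\Lambda)$ and a site $j$, put
$$
|B|_j=\norm{[B,x_j]}+\norm{w^{-1/2}[B,p_j]w^{-1/2}},\qquad w=(a_0^4+h_j)^{1/4}.
$$
Commutators are understood as forms on vector-valued Schwartz functions of
$x_j$. For $a\ge a_0$ we have $w\le aw_a$, hence
\begin{equation}\label{basic}
\norm{[B,q]}+\norm{w_a^{-1/2}[B,\eta]w_a^{-1/2}}\le|B|_j/a .
\end{equation}
The constants in this section do not depend on $a_0$.

\begin{lemma}\label{lip}
There is $s_0$ such that, for $a\ge a_0$ and $b$ in a bounded subset of
$S(\mathsf m^{-s_0})$,
$$
\norm{[B,\Op_a(b)]}\le C|B|_j/a .
$$
\end{lemma}

\begin{proof}
Let $R=w_a^{-4}$. The identity $[B,R]=-R[B,h/a^4]R$, the Leibniz rule and
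\eqref{basic} give $\norm{[B,R]}\le C|B|_j/a$. Write
$\Op_a(b)=R\Op_a(b_1)R$. If $s_0$ is large, all derivatives of $b_1$ are
integrable, so $\hat b_1$ decays rapidly. For $Y=\zeta\cdot(q,\eta)$,
$$
R[B,e^{iY}]R=i\int_0^1Re^{i\theta Y}[B,Y]e^{i(1-\theta)Y}R\,d\theta .
$$
The norm of $w_a^{1/2}e^{i\theta Y}R$ grows at most polynomially in $\zeta$.
Apply \eqref{basic} and integrate against $\hat b_1(\zeta)$.
\end{proof}

\subsection{Littlewood--Paley estimates}
Let $a$ run over $a_0,2a_0,4a_0,\dots$. Put $\chi_{a_0}=\psi(h/a_0^4)$, and
$\chi_a=\psi(h/a^4)-\psi(16h/a^4)$ for $a>a_0$. Then $\sum_a\chi_a=1$.

\begin{lemma}\label{LP}
There is $C_*$ such that, if $a_0$ is large and $|B|_j<\infty$, then
$$
|B|_j\le C_*\sup_a\Big(a^2\norm{[B,\chi_a]}+\norm{[B,x\chi_a]}
+a^{-1}\norm{[B,p\chi_a]}\Big).
$$
\end{lemma}

\begin{proof}
Call the supremum $m$, and let $(Y,\nu)$ be $(x,1)$ or $(p,2)$. We expand
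$[B,Y]=\sum_{a',a}\chi_{a'}[B,Y]\chi_a$. If $a/4\le a'\le4a$, then
$$
\chi_{a'}[B,Y]\chi_a=\chi_{a'}[B,Y\chi_a]-\chi_{a'}Y[B,\chi_a]
$$
has norm at most $Cma^{\nu-1}$. When $Y=p$, the weights supply a factor
$Ca^{-1}$. By almost orthogonality these terms contribute at most $Cm$ to
$|B|_j$.

Next let $Q=\sum_{a'\le a/8}\chi_{a'}$, and let $P$ be the spectral projection
of $h$ onto $[0,16a^4]$. Since $Q\chi_a=0$, the Jacobi identity gives
$$
Q[B,Y]\chi_a=Q\big([B,[Y,\chi_a]]+[[B,\chi_a],Y]\big)P .
$$
Here $[Y,\chi_a]=a^{\nu-3}\Op_a(\Sc)$. By Lemma \ref{lip}, the norm is at most
$Ca^{\nu-4}|B|_j+Ca^{\nu-2}m$. When $Y=p$, the right-hand weight supplies a
factor $Ca^{-1/2}$. In both cases we can sum over $a$. The terms with
$a\le a'/8$ are symmetric. Hence $|B|_j\le Cm+Ca_0^{-2}|B|_j$.
\end{proof}

\section{Approximation of the dynamics}

\subsection{Classical mechanics}
We call $f\in C_0^\infty(\R^{2N}\setminus0;\mathbb C^N)$ a \emph{mode} if
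$f\circ\Phi_1=\mathsf Uf$ for a flow-invariant matrix function
$\mathsf U\in C_0^\infty(\R^{2N}\setminus0)$ of pointwise norm at most $1$.

\begin{lemma}[Isotropic case]\label{iso}
Let $V=|q|^4$ and $\chi\in C_0^\infty((0,\infty))$.\\
\emph{(1)} The functions $q\chi(h)$ and $\eta\chi(h)$ are limits in
$C_0^\infty$ of finite sums of modes.\\
\emph{(2)} There is $b\in C_0^\infty(\R^{2N}\setminus0;\R^N)$ with
$H_hb=q\chi(h)$.
\end{lemma}

\begin{proof}
The matrix $L=\eta q^T-q\eta^T$ and the number
$\ell=(|q|^2|\eta|^2-(q\cdot\eta)^2)^{1/2}$ are conserved. The function
$\varrho=|q|^2$ satisfies
$$
\ddot\varrho=4h-12\varrho^2,\qquad
\tfrac12\dot\varrho^2+4\varrho^3-4h\varrho=-2\ell^2 .
$$
For $h>0$ this is an oscillation in a nondegenerate well, strictly below the
top of the barrier. Its period $T$ is a smooth invariant function on
$\R^{2N}\setminus0$. At the bottom of the well, $T$ is the period of small
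oscillations, and smoothness follows from the Morse lemma.

If $\ell>0$, then $\Phi_T$ rotates $q$ and $\eta$ in their plane by an angle
$\vartheta>0$. We claim that $\vartheta<2\pi$. As a function of the polar
angle, $g=1/|q|$ solves $g''+g=4\ell^{-2}g^{-5}$. Hence $g'$ solves
$y''+(1+20\ell^{-2}g^{-6})y=0$. For a noncircular orbit, Sturm's theorem shows
that consecutive zeros of $g'$ are less than $\pi$ apart, which gives the
claim. For a circular orbit $\vartheta=2\pi/\sqrt6$.

We now check smoothness of the rotation at $\ell=0$. Since
$\ddot q=-4\varrho q$, we have $\Phi_T(q,\eta)=\mathsf M(q,\eta)$ with a smooth
matrix $\mathsf M\in SL_2(\R)$. It preserves the Gram matrix of $(q,\eta)$, so
it commutes with
$$
\mathsf K=\begin{pmatrix}-q\cdot\eta&|q|^2\\-|\eta|^2&q\cdot\eta\end{pmatrix},
\qquad\mathsf K(q,\eta)=(Lq,L\eta).
$$
As $\mathsf K$ is traceless and nonzero, $\mathsf M=c_1+c_2\mathsf K$ with
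smooth $c_1,c_2$. For $\ell>0$ we have $c_1=\cos\vartheta$ and
$c_2\ell=\sin\vartheta$. For $\ell=0$ we have $\Phi_T(z)=-z$, so $c_1=-1$.
Thus $c_1<1$ everywhere, and
$$
\nu=-\frac2\ell\arctan\frac{c_2\ell}{1-c_1}
$$
is smooth, being a smooth function of $(\ell^2,c_1,c_2)$. For $\ell>0$ it
equals $(\vartheta-\pi)/\ell$. So $\nu L$ is smooth and invariant, and with
$\mathsf R=-e^{\nu L}$ we have $\Phi_T(q,\eta)=(\mathsf Rq,\mathsf R\eta)$.
Moreover, $\mathsf R-1$ is invertible.

Let $f$ be $q\chi(h)$ or $\eta\chi(h)$. The function
$s\mapsto e^{-s\nu L/T}f\circ\Phi_s$ is $2T$-periodic. Its Fourier series at
$s=0$ gives $f=\sum_{n\in\Z}f_n$ in $C_0^\infty$, where
$$
f_n=\frac1{2T}\int_0^{2T}e^{-s\Omega_n}f\circ\Phi_s\,ds,\qquad
\Omega_n=\frac{i\pi n+\nu L}T .
$$
We have $f_n\circ\Phi_1=e^{\Omega_n}f_n$, and $e^{\Omega_n}$ is unitary.
Multiplying $e^{\Omega_n}$ by a cutoff in $h$ proves (1). For (2), take
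$b=(\mathsf R-1)^{-1}\int_0^T(q\chi(h))\circ\Phi_s\,ds$.
\end{proof}

Now let $V$ be as in Theorem \ref{thm1}. The rotation by $\pi/4$ turns
$V_\beta$ into
\begin{equation}\label{rot}
\frac{2+\beta}4V_{\beta'},\qquad\beta'=\frac{12-2\beta}{2+\beta}.
\end{equation}
It preserves the other terms of \eqref{H}. We may therefore assume that
$V=cV_\beta$ with $c>0$ and $\beta\in(-2,0)\cup(2,6)$, and we take $e=(0,1)$.
Write $q=(q^1,y)$ and $\eta=(\eta^1,\zeta)$. The plane $\{y=\zeta=0\}$ is
invariant. Its orbit $\Gamma$ of energy $\rho^4$ has period $T_*/\rho$, with
$T_*$ independent of $\rho$.

\begin{lemma}[Anisotropic case]\label{aniso}
There is $\mu>1$ such that the following holds for all $\rho>0$, with
$\gamma=\rho T_*^{-1}\log\mu$.\\
\emph{(1)} Near $\Gamma$ there are smooth coordinates $(\theta,h,u,v)$,
$\theta\in\R/2\pi\Z$, such that $u,v$ are odd in $(y,\zeta)$ and
$$
H_hu=\lambda u,\qquad H_hv=-\lambda'v,\qquad H_h\theta=\omega .
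$$
The functions $\lambda,\lambda',\omega$ are smooth. On $\Gamma$,
$\lambda=\lambda'=\gamma$, $\omega$ is constant, and
$\partial_\zeta u\not\equiv0$.\\
\emph{(2)} For each parametrization $\Gamma(s)$ by the flow and each
$\kappa\ne0$ there is an orbit $Z(s)$ of energy $\rho^4$ such that, as
$s\to-\infty$,
$$
Z(s)-\Gamma(s)=O(e^{\gamma s}),\qquad v(Z(s))=0,\qquad
u(Z(s))=\kappa e^{\gamma s}+O(e^{2\gamma s}).
$$
\end{lemma}

\begin{proof}
The normal variational equation is $\ddot y=-2c\beta(q^1)^2y$, where
$\ddot q^1=-4c(q^1)^3$. By Yoshida's formula \cite{Y1}, its monodromy over one
period of $\Gamma$ has trace $2+4\cos(\frac\pi2\sqrt{1+4\beta})$. This exceeds
$2$ for $\beta<0$ and for $2<\beta<6$. So the multipliers are $\mu^{\pm1}$
with $\mu>1$.

The local stable manifolds of $\Gamma$ and its dilates form a smooth invariant
hypersurface. It is two-sided because $\mu>0$, and it is preserved by
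$(y,\zeta)\mapsto-(y,\zeta)$. Let $u$ be the odd part of a defining function.
It is again a defining function, so $H_hu=\lambda u$. Define $v$ in the same
way from the unstable manifolds, and let $\theta(q^1,\eta^1)$ be the angle
variable of the invariant plane. Multiplying $u,v$ by positive functions of
$\theta$ makes $\lambda,\lambda'$ constant on $\Gamma$. If $\partial_\zeta u$
vanished on $\Gamma$, the decaying solution of the variational equation would
have $y\equiv0$, which is impossible.

The orbits through the strong unstable curve of $\Gamma(0)$ have the first two
properties in (2). Along them $\lambda=\gamma+O(e^{\gamma s})$, which gives the
expansion of $u$. Its coefficient depends continuously on the orbit, takes both
signs, and is multiplied by $\mu$ under a shift by one period. Hence it takes
every value.
\end{proof}

\subsection{The quantum evolution over one period}
In this subsection $V=|x|^4$. We first truncate the coupling, so that the
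quantities to be estimated are finite. Let $M\ge a_0$ be a power of $2$, and
put
$$
X_l=\psi(h_l/M^4)\,x_l\,\psi(h_l/M^4).
$$
Fix a site $k$ and a piecewise constant $\phi:[0,\infty)\to\R^N$ with
$\int|\phi|\le1$ and $|\phi|\le M$. Let $U'(t)$ be the propagator of
$$
\sum_lh_l-\frac12\sum_{l,l'}J_{ll'}X_l\cdot X_{l'}-\phi(t)\cdot X_k,
$$
and let $U(t)$ be the propagator with $\phi=0$. We write $Y(t)$ for the
Heisenberg evolution of $Y$ under either dynamics. For any expression,
$\Delta$ denotes its value for $U'$ minus its value for $U$. Thus
$$
\norm{\Delta Y(t)}=\norm{[B(t),Y]},\qquad B(t)=U'(t)U(t)^* .
$$
The force on the site $j$ is $F_j=\sum_lJ_{jl}X_l$, to which $\phi$ is added
if $j=k$ and the dynamics is $U'$. We have $\norm{F_j}\le CM$. Put
$$
K=\sup\Big\|\int_{t_1}^{t_2}F_j(t)\,dt\Big\|,\qquad
D_j(t)=\sup_{0\le t'\le t}|B(t')|_j .
$$
The first supremum is over both dynamics, all $j$, and
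$0\le t_1\le t_2\le t_1+1$. Clearly $K<\infty$.

To see that $D_j$ is bounded, let $P$ be the finite-rank spectral projection of
$h_j$ onto $[0,16M^4]$. Both propagators commute with $P$. On the range of
$1-P$, each is the tensor product of $e^{-ith_j}$ and an operator on the other
sites. Hence $B(t)=1\otimes B_1+PB_2P$ with $\norm{B_2}\le2$, and
$D_j\le4\norm{x_jP}+4\norm{p_jP}$.

From now on, constants do not depend on $M,\Lambda,j,\phi$.

\begin{proposition}\label{step}
Let $b\in C_0^\infty(\R^{2N})$ and let $a$ be large. Suppose that $a\le M$ or
$0\notin\supp b$. For $0\le t_1\le t_2\le t_1+1/a$ put, at the site $j$,
$$
E=\Op_a(b)(t_2)-\Op_a(b\circ\Phi_{a(t_2-t_1)})(t_1).
$$
Then $\norm E\le C_b(1+K)a^{-2}$. If $a\ge a_0$, then also
\begin{equation}\label{stepeq}
\norm{\Delta E}\le C_{b,K}\,a^{-2}\Big(a^{-1}D_j(t_2)
+\int_{t_1}^{t_2}\norm{\Delta F_j}\,dt\Big).
\end{equation}
The constant $C_{b,K}$ is nondecreasing in $K$ and independent of $a_0$.
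\end{proposition}

\begin{proof}
Suppose first that $0\notin\supp b$. Choose $\chi\in C_0^\infty((0,\infty))$
equal to $1$ on $h(\supp b)$. The operator $\chi(h/a^4)\Op_a(b)\chi(h/a^4)$
differs from $\Op_a(b)$ by $\hbar\Op_a(\Sc)$. If $a/M$ is large enough in terms
of $b$, then $X_j\chi(h/a^4)=0$, so this operator evolves under $h$ alone.
Egorov's theorem and Lemma \ref{lip} give both estimates. We may thus assume
$a\le C_bM$.

For $t\in[t_1,t_2]$ we write $Y=\cO(\lambda)$ if $\norm Y\le C\lambda$ for both
dynamics and
\begin{equation}\label{calO}
\norm{\Delta Y}\le C\lambda\Big(a^{-1}D_j(t_2)+\int_{t_1}^{t_2}\norm{\Delta F}
+a^{-1}\norm{\Delta F(t)}\Big).
\end{equation}
This notation is compatible with products, and $F=\cO(M)$. We abbreviate
$D=D_j(t_2)$.

\textbf{Bounded coordinates.}
Let $\alpha_0,\dots,\alpha_{2N}$ be anticommuting Hermitian matrices with
square $1$, and put
$$
\Dc=\alpha_0|q|^2+\sum_{\nu=1}^N(\alpha_\nu\eta_\nu+\alpha_{N+\nu}q_\nu),\qquad
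r=(\Dc+i)^{-1}.
$$
The operator $\Dc$ is self-adjoint and elliptic in $S(\mathsf m^2)$, so
$r\in\Op_aS(\mathsf m^{-2})$. We have $i[h,\Dc]=a\Dc_1$, where the symbol of
$\Dc_1$ is a combination of $|q|^2q_\nu$, $\eta_\nu$ and $q\cdot\eta$. By
\eqref{basic} and the Leibniz rule,
$$
\norm{w_a^{-1}[B,\Dc]w_a^{-1}}+\norm{w_a^{-2}[B,\Dc_1]w_a^{-2}}\le CD/a .
$$
Now $[B,r]=-r[B,\Dc]r$, $i[h,r]=-a\,r\Dc_1r$, and
$r\Dc_1r\in\Op_aS(\mathsf m^{-1})$. It follows that
\begin{equation}\label{r}
r=\cO(1),\qquad i[h,r]=\cO(a).
\end{equation}

\textbf{Removal of the force.}
Define
$$
g(t)=a^{-2}\sum_\nu\alpha_\nu\int_{t_1}^tF_\nu(t')\,dt',\qquad
\tilde r(t)=(\Dc(t)-g(t)+i)^{-1}.
$$
The operator $g$ is self-adjoint and $g=\cO(a^{-2})$. We need no information on
its commutators. Since $\norm{\tilde r}\le1$,
$(1-rg)^{-1}=1+\tilde rg$ and $\tilde r=(1-rg)^{-1}r$, we get
\begin{equation}\label{rt}
\tilde r=r+\cO(a^{-2}),\qquad
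\dot{\tilde r}=(1+\tilde rg)(\dot r+r\dot gr)(1+g\tilde r).
\end{equation}
Time derivatives are taken in the strong topology. The Heisenberg equation is
$\dot r=-r\dot\Dc r$, with
$\dot\Dc=i[h,\Dc]-\frac i2\sum_\nu\{F_\nu,[X_\nu,\Dc]\}$. Because
$[x_\nu,\Dc]=ia^{-2}\alpha_\nu$,
$$
\dot r+r\dot gr=i[h,r]+\frac i{2a^2}\sum_\nu r\{F_\nu,A_\nu\}r,\qquad
A_\nu=a^2[X_\nu-x_\nu,\Dc].
$$
The last sum is due only to the truncation. At the scale $M$ we have
$A_\nu=\Op_M(\mathrm{const}+\Sc)$, with a principal symbol that vanishes on
$\{h\le1\}$. Hence $A_\nu\psi(16h/M^4)=O(M^{-3})$, which implies
$\norm{A_\nu w_a^{-1}}\le Ca/M$. By Lemma \ref{lip} at the scale $M$,
$$
\norm{[B,A_\nu r]}\le\norm{[B,A_\nu]}+\norm{A_\nu r[B,\Dc]r}\le CD/M .
$$
So $A_\nu r=\cO(a/M)$, and likewise $rA_\nu=\cO(a/M)$. With \eqref{r} and
\eqref{rt} we obtain
\begin{equation}\label{rdot}
\dot{\tilde r}=i[h,r]+\cO(a^{-1}).
\end{equation}

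\textbf{Passage to general symbols.}
We identify a matrix of operators with the tuple of the self-adjoint real and
imaginary parts of its entries. The principal symbol $r_0(z)$ of $r$ is an
invertible matrix, and $z$ is a smooth function of it: invert $r_0$ and take
traces against the $\alpha_\nu$. Put $b_t=b\circ\Phi_{a(t_2-t)}$ and fix a
large integer $n$. We can then write $b_t=|r_0|^{2n}f_t(r_0)$, with
$f_t\in C_0^\infty$ depending smoothly on $a(t_2-t)\in[0,1]$. For a tuple
$\mathbf v$ of bounded self-adjoint operators define
$$
\cF_t(\mathbf v)=\Big(\sum_iv_i^2\Big)^n\int\hat f_t(\xi)
e^{i\xi\cdot\mathbf v}\,d\xi ,
$$
normalized so that the integral is $f_t(\mathbf v)$ for scalar tuples. By
Duhamel's formula, $\cF_t$ and $a^{-1}\partial_t\cF_t$ are smooth in
$\mathbf v$ for the operator norm, with derivatives bounded on bounded sets.

An $l$-fold commutator of $e^{i\xi\cdot r}$ with components of $(q,\eta)$ has
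norm $O(\hbar^l\langle\xi\rangle^l)$. By Beals' theorem and Duhamel's formula,
$e^{i\xi\cdot r}$ has symbol $e^{i\xi\cdot r_0}$ modulo $\hbar S(1)$, with
seminorms of polynomial growth in $\xi$. Therefore
$$
\cF_t(r)=\Op_a(b_t)+\hbar\Op_aS(\mathsf m^{-4n}),
$$
and this identity may be differentiated in $a(t_2-t)$. Since
$\partial_tb_t+aH_hb_t=0$, Lemma \ref{lip} gives
$$
\cF_t(r)=\Op_a(b_t)+\cO(a^{-3}),\qquad
(\partial_t\cF_t)(r)+d\cF_t(r)\,i[h,r]=\cO(a^{-2}).
$$
Here we used $d\cF_t(r)\,i[h,r]=i[h,\cF_t(r)]$. By \eqref{r}--\eqref{rdot} and
Taylor's formula,
$$
\cF_t(\tilde r(t))=\Op_a(b_t)(t)+\cO(a^{-2}),\qquad
\frac d{dt}\cF_t(\tilde r(t))=\cO(a^{-1}).
$$
The last term of \eqref{calO} is not needed in the first of these estimates.
Integration over $[t_1,t_2]$ proves \eqref{stepeq}.

If $K\le a^2$, then $\norm g\le C$, and the same computation gives
$\norm E\le C_b(1+K)a^{-2}$. If $K>a^2$, this follows from $\norm E\le C_b$.
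\end{proof}

\begin{lemma}\label{impulse}
$K$ is bounded by a constant depending only on $N,d,J,J_0$.
\end{lemma}

\begin{proof}
Let $a_1$ be a large power of $2$. We may assume $M>a_1$, since $K\le CM$. With
$\chi(s)=\psi(s)^2-\psi(16s)^2$, \eqref{FC} gives
$$
X=\sum_{a_1<a\le M}a\Op_a(q\chi(h))+O(a_1)
$$
in norm, the sum being over powers of $2$. Take $b$ from Lemma \ref{iso} (2).
Apply Proposition \ref{step} to $q\chi(h)$ and to $b$, and use
$\int_0^s(q\chi(h))\circ\Phi_{s'}ds'=b\circ\Phi_s-b$. For $t_2-t_1\le1/a$ this
yields
$$
\int_{t_1}^{t_2}a\Op_a(q\chi(h))(t)\,dt
=\Op_a(b)(t_2)-\Op_a(b)(t_1)+O((1+K)a^{-2}).
$$
Adding at most $a$ such identities, we get the same formula for $t_2-t_1\le1$,
with error $O((1+K)/a)$. The symbols $b(x/a,p/a^2)$ have supports of bounded
overlap. So $\sum_a\Op_a(b)$ is bounded uniformly in $M$, by the
Calder\'on--Vaillancourt theorem. Hence $K\le Ca_1+C(1+K)/a_1$. Since
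$K<\infty$, it suffices to take $a_1$ large.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
We keep the notation of Section 3.2. By Lemma \ref{impulse}, the constant in
\eqref{stepeq} depends only on $b$ and the model. Fix $j$ and $t>0$, and put
$$
\Theta(t)=\int_0^t\big(D_j+\norm{\Delta F_j}\big)\,dt'.
$$
For $a\ge a_0$, choose $0=t_0<\dots<t_n=t$ with $t_1\le1/a$ and all later steps
equal to $1/a$. Let
$$
\Sigma_i=\sum_{l=1}^i\Big(a^{-1}D_j(t_l)
+\int_{t_{l-1}}^{t_l}\norm{\Delta F_j}\Big).
$$
Since $D_j$ and $\Theta$ are nondecreasing,
\begin{equation}\label{sums}
\Sigma_i\le\Theta(t_i)+\frac{D_j(t_i)}a,\qquad
\frac1a\sum_{i\le n}\Sigma_i\le\int_0^t\Theta+2\Theta(t)+\frac{D_j(t)}a .
\end{equation}
The two evolutions of an observable agree at time $0$. If $b$ is invariant
under the flow, summing \eqref{stepeq} therefore gives
\begin{equation}\label{cons}
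\norm{\Delta\Op_a(b)(t_i)}\le Ca^{-2}\Sigma_i .
\end{equation}

Let $f$ be a mode, with $f\circ\Phi_1=\mathsf Uf$, and put
$d_i=\norm{\Delta\Op_a(f)(t_i)}$. We have
$$
\Op_a(\mathsf Uf)=\Op_a(\mathsf U)\Op_a(f)+\hbar\Op_a(\Sc),\qquad
\norm{\Op_a(\mathsf U)}\le1+C\hbar .
$$
Apply \eqref{stepeq} to $f$ and \eqref{cons} to $\mathsf U$. The terms with a
factor $\hbar$, including $\hbar d_{i-1}$, are at most $Ca^{-4}D_j(t_i)$ by
Lemma \ref{lip}. We obtain $d_i\le d_{i-1}+Ca^{-2}\Sigma_i$; for $i=1$ this
follows from \eqref{stepeq} alone. By \eqref{sums},
\begin{equation}\label{mode}
a\norm{\Delta\Op_a(f)(t)}\le C\Big(\Theta(t)+\int_0^t\Theta+\frac{D_j(t)}a\Big).
\end{equation}

At the lowest scale $a=a_0$, let $b$ be $q\psi(h)$ or $\eta\psi(h)$. By
\eqref{stepeq} and Lemma \ref{lip}, the $i$th step changes $\Delta\Op_a(b)$ by
at most $Ca^{-1}D_j(t_{i-1})+Ca^{-2}(\Sigma_i-\Sigma_{i-1})$. Thus
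\begin{equation}\label{low}
a_0\norm{\Delta\Op_{a_0}(b)(t)}\le Ca_0\Theta(t)+Ca_0^{-1}D_j(t).
\end{equation}

We insert these bounds in Lemma \ref{LP}. By \eqref{FC} and Lemma \ref{lip},
each operator there may be replaced by the quantization of its principal
symbol, at a cost $Ca^{-2}D_j(t)$. The term with $[B,\chi_a]$ is covered by
\eqref{cons}, and the other terms at $a=a_0$ by \eqref{low}. For $a>a_0$ we use
Lemma \ref{iso} (1) and \eqref{mode}. We take so many modes that, by Lemma
\ref{lip}, the remainders contribute at most $D_j(t)/(4C_*)$. This choice does
not depend on $a_0$. Hence
$$
|B(t)|_j\le Ca_0\Big(\Theta(t)+\int_0^t\Theta\Big)
+\Big(\frac14+\frac C{a_0}\Big)D_j(t).
$$
Now fix $a_0$ large. The right side is nondecreasing in $t$ and $D_j$ is
finite, so
$$
D_j(t)\le C\int_0^t(1+t-t')\big(D_j+\norm{\Delta F_j}\big)(t')\,dt'.
$$
Lemma \ref{lip} at the scale $M$ gives
$\norm{\Delta F_j}\le C\sum_{|l-j|\le1}D_l+\delta_{jk}|\phi|$. Therefore
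$S(t)=\max_je^{|j-k|}D_j(t)$ satisfies
$$
S(t)\le C(1+t)\norm\phi_{L^1}+C\int_0^t(1+t-t')S(t')\,dt'.
$$
Multiplying by $e^{-vt}$ with $v$ large, we find
$S(t)\le Ce^{vt}\norm\phi_{L^1}$. By Duhamel's formula,
\begin{equation}\label{final}
\norm{U'(t)^*W_j(\xi)U'(t)-U(t)^*W_j(\xi)U(t)}
\le C|\xi|\,\norm\phi_{L^1}e^{vt-|j-k|}.
\end{equation}

Take $\phi=\delta^{-1}\xi'1_{[0,\delta]}$ with $|\xi'|\le1$. Let first
$M\to\infty$ and then $\delta\to0$. In both limits the generators converge on
the Schwartz space, which is a core for the limit. So
$U(t)\to e^{-itH_\Lambda}$ and $U'(t)\to e^{-itH_\Lambda}W_k(\xi')$ strongly,
and \eqref{final} gives \eqref{LR}. Larger $\xi'$ are treated by writing
$W_k(\xi')$ as a product, and negative $t$ by complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use the coordinates of Lemma \ref{aniso}. Label the sites of a shortest path
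in $\Lambda$ from $k$ to $j$ by $0,1,\dots,m$. Two of them are neighbours only
if they are consecutive. For an integer $n\to\infty$ put
$$
a=\mu^{n/2},\qquad\ep=a^{-2}=\mu^{-n},\qquad\hbar=\ep^{3/2},\qquad s=at .
$$
Rescale all sites by $a$. The evolution in the time $s$ is then the
semiclassical Schr\"odinger evolution with symbol
$$
\mathsf H=\sum_lh(z_l)-\frac\ep2\sum_{l,l'}J_{ll'}q_l\cdot q_{l'} .
$$
Constants $C$ may depend on $\Lambda$ and on all the choices below, but not on
$n$ or $s$.

\textbf{The initial state.}
We shall choose $1=\rho_0>\dots>\rho_m$ and parametrized periodic orbits
$\Gamma_i(s)$ of energy $\rho_i^4$, independent of $n$. Let $T_i$ and
$\gamma_i$ be their periods and exponents, and put
$$
s_{-1}=0,\qquad s_i=s_{i-1}+nT_i,\qquad\text{so that}\quad
e^{-\gamma_i(s_i-s_{i-1})}=\ep .
$$
Let $\Psi_0$ be the following product of Gaussian states. Off the path we take
the standard coherent state at $0$. At the site $i$ the state is centred at
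$\Gamma_i(-s_i)$. Its Wigner function has width $\hbar^{1/2}$ in
$(q^1,\eta^1)$. In the $(y,\zeta)$ plane it has width $\hbar^{1/4}$ along the
kernel of $du$ and width $\hbar^{3/4}$ in the orthogonal direction.

Since $u$ is odd in $(y,\zeta)$, its Taylor expansion at the centre has three
kinds of leading terms: linear, mixed quadratic, and cubic in $(y,\zeta)$.
Each has size $\hbar^{3/4}=\ep^{9/8}$ on this Gaussian. We start the evolution
from $W_k(\kappa e/2)\Psi_0$. The kick shifts $\zeta$ at the site $0$ by
$\kappa\ep/2$. Write $\langle f\rangle_s$ for the expectation at time $s$ of
the Weyl quantization of $f$.

\textbf{Classical inequalities and quantum expectations.}
The initial state is microlocalized in a fixed compact set. Conservation and
ellipticity of the energy imply the same at all times, with a compact set
$\mathcal K$ and errors $O(\hbar^\infty)$. For a real symbol $f(s,z)$, let
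$\dot f$ be its total derivative along the classical flow of $\mathsf H$. Then
\begin{equation}\label{rules}
\begin{gathered}
\frac d{ds}\langle f\rangle_s=\langle\dot f\rangle_s+O(\ep^3),\\
f\ge0\text{ on a fixed neighbourhood of }\mathcal K
\ \Longrightarrow\ \langle f\rangle_s\ge-C\ep^3 .
\end{gathered}
\end{equation}
Both statements are uniform for symbols with uniform polynomial bounds on their
derivatives. The first holds because the Moyal and Poisson brackets differ by
$O(\hbar^2)$. The second follows, after a cutoff, from the Fefferman--Phong
inequality \cite{FP}: a nonnegative symbol in $S(1)$ has Weyl quantization
$\ge-C\hbar^2$. All pointwise inequalities below are meant on a fixed bounded
neighbourhood of $\mathcal K$.

Fix a smooth concave nondecreasing function $\varphi$ on $[0,\infty)$, equal to
the identity on $[0,1]$ and constant on $[2,\infty)$. Let $z^*(s)$ be an orbit
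of $h$ of energy $\rho^4$. At any site, the function
$f=\varphi(\rho^{-2}|q-q^*|^2+\rho^{-4}|\eta-\eta^*|^2)$ satisfies
$\dot f\le C_0\rho f+C\ep$. By scaling, $C_0$ depends only on $V$. Hence, for
$s\ge s'$,
\begin{equation}\label{crude}
\langle|z-z^*|^2\rangle_s\le
Ce^{C_0\rho(s-s')}\big(\langle|z-z^*|^2\rangle_{s'}+\ep\big).
\end{equation}
Taking $z^*(s)=\Gamma_{i+1}(s-s_{i+1})$, we get
\begin{equation}\label{next}
\langle y_{i+1}^2\rangle_s\le C\ep^{1/4},\qquad0\le s\le s_i,
\end{equation}
provided that $\rho_{i+1}$ is small enough in terms of $T_0,\dots,T_i$. We
always impose this. The same bound holds at a site $l$ off the path. Indeed,
$\langle h(z_l)\rangle_s\le C\ep(1+s)$ by \eqref{rules}, and
$\ep^{1/2}y^2\le\ep+Ch$.

\textbf{Choice of the orbits.}
We construct orbits $Z_i$ as in Lemma \ref{aniso} (2), with coefficients
$\kappa_i\ne0$, and prove by induction that
\begin{equation}\label{ind}
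\langle|z_i-Z_i(s-s_i)|^2\rangle_s\le C\ep^{c_i},\qquad0\le s\le s_i+c_in .
\end{equation}
The exponent $c_i>0$ will depend only on the choices at the sites $0,\dots,i$.

For $i=0$, choose the phase of $\Gamma_0$ so that
$\kappa_0=\frac\kappa2\partial_\zeta u(\Gamma_0(0))\ne0$. Put $G=0$ and
$c=\min(\frac14,T_0)$.

For $i\ge1$, put $c=\min(\frac14,T_0,c_{i-1})$, and require $\rho_i$ to be so
small that
\begin{equation}\label{slow}
e^{2\gamma_is_{i-1}}\le\ep^{-c/2}.
\end{equation}
This inequality also holds for $i=0$. Define
$$
G(s)=J\,\partial_\zeta u(\Gamma_i(s))\,y(Z_{i-1}(s)),\qquad
\kappa_i=\int_\R e^{-\gamma_is}G(s)\,ds .
$$
We can arrange that $\kappa_i\ne0$, as follows. The function $y\circ Z_{i-1}$
is bounded, is $O(e^{\gamma_{i-1}s})$ at $-\infty$, and is not identically
zero. Its two-sided Laplace transform $\mathcal L$ is thus a nonzero
holomorphic function on $\{0<\operatorname{Re}<\gamma_{i-1}\}$. Choose the
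coordinates for different $\rho$ to be dilates of one another. Then
$\partial_\zeta u\circ\Gamma_i$ has a nonzero Fourier coefficient of some index
$l$ independent of $\rho_i$. As a function of the phase of $\Gamma_i$, the
number $\kappa_i$ has $l$th Fourier coefficient equal to a nonzero multiple of
$$
\mathcal L\big(\rho_iT_*^{-1}(\log\mu-2\pi l\sqrt{-1})\big).
$$
This vanishes for at most countably many $\rho_i$. We choose $\rho_i$ outside
this set, and then a phase with $\kappa_i\ne0$.

\textbf{Amplification.}
We prove \eqref{ind}, omitting the index $i$ from $z$ and $\gamma$. Put
\begin{gather*}
z^*(s)=Z_i(s-s_i),\qquad
\sigma=e^{\gamma(s-s_i)}=\ep e^{\gamma(s-s_{i-1})},\qquad\bar\sigma=\sigma+\ep,\\
u^*(s)=u(z^*(s))-\sigma\int_{s-s_{i-1}}^\infty e^{-\gamma s'}G(s')\,ds' .
\end{gather*}
For now we consider those $s\ge0$ with $\sigma\le\sigma_0$, a small constant.
Since $G$ is bounded and $\lambda(z^*)=\gamma+O(\sigma)$,
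$$
u^*=u(z^*)+O(\ep)=O(\bar\sigma),\qquad
\dot u^*=\lambda(z^*)u^*+\ep G(s-s_{i-1})+O(\ep\sigma).
$$
For $i\ge1$ the definition of $\kappa_i$ gives
$u^*(0)=O(\ep e^{-\gamma_{i-1}s_{i-1}}+\ep^2)=O(\ep^2)$. For $i=0$ we have
$u^*(0)=\kappa_0\ep+O(\ep^2)$, which matches the kick.

Let $Y=\sum_l(y_l-y_l^*)^2$, the sum being over the neighbours of the site $i$.
Here $y^*_{i-1}=y(Z_{i-1}(s-s_{i-1}))$, and $y_l^*=0$ for the other neighbours.
By the induction hypothesis and \eqref{next},
\begin{equation}\label{Y}
\langle Y\rangle_s\le C\ep^c\quad\text{for }s\le s_{i-1}+cn,\qquad
\langle Y\rangle_s\le C\quad\text{for all }s .
\end{equation}

Write $\tilde u=u-u^*$, $\tilde h=h-\rho_i^4$ and
$\tilde\theta=|e^{\sqrt{-1}\,\theta}-e^{\sqrt{-1}\,\theta(z^*)}|$. We have
$\dot u=\lambda u+\ep\sum_lJ_{il}\,q_l\cdot\partial_\eta u$. Moreover,
$\partial_{\eta^1}u=0$ on $\Gamma_i$, and
$\Gamma_i(s-s_i)=\Gamma_i(s-s_{i-1})$. In the coordinate neighbourhood it
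follows that
\begin{align*}
\dot{\tilde u}&=\lambda\tilde u
+O\big(\bar\sigma(|\tilde u|+\tilde\theta+|v|+|\tilde h|)
+\ep\bar\sigma+\ep\sqrt Y\big),\\
\dot\theta-\omega(z^*)&=O(|\tilde u|+\sigma\tilde\theta+|v|+|\tilde h|+\ep),\\
\dot v&=-\lambda'v+O(\ep),\qquad\dot h=O(\ep).
\end{align*}
For a large constant $A$, consider
$$
Q=\tilde u^2+A^2\bar\sigma^2\tilde\theta^2+A^4\bar\sigma^2(v^2+\tilde h^2)
+v^8+\tilde h^8 .
$$
If $r$ and $\sigma_0$ are small, the set $\{Q\le2r\}$ lies in a small
neighbourhood of $\Gamma_i$. There $\lambda$ is close to $\gamma$ and
$\lambda'>0$. In $\dot Q$, differentiation of the weights contributes at most
$2\gamma$ times the weighted terms. The quadratic error terms are at most
$C(A^{-1}+A\bar\sigma)Q$. The remaining terms carry a factor $\ep$ and are
handled by Young's inequality.

Given $\delta>0$, we choose first $A$ large and then $r,\sigma_0$ small. On
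$\{Q\le2r\}$ we obtain
$$
\dot Q\le(2\gamma+\delta)Q+C\ep^2(\bar\sigma^2+Y).
$$
Put $f=\varphi(Q/r)$, extended by a constant outside the coordinate
neighbourhood. Since $x\varphi'(x)\le\varphi(x)$, the same inequality holds for
$f$. All the symbols in it are bounded in $C^\infty$ on compact sets, uniformly
in $n$ and $s$. By \eqref{rules} and Gronwall's inequality,
$$
\frac{\langle f\rangle_s}{\sigma(s)^2}\le e^{\delta s}
\Big(\frac{\langle f\rangle_0}{\sigma(0)^2}
+C\int_0^s\frac{\ep^3+\ep^2\bar\sigma^2+\ep^2\langle Y\rangle_{s'}}{\sigma^2}\,ds'\Big).
$$
Integration against the initial Gaussian Wigner function gives
$\langle f\rangle_0\le C\ep^{9/4}$. By \eqref{slow} and \eqref{Y}, the
expression in parentheses is at most
$$
C\big(\ep^{c/2}+e^{-2\gamma cn}\big)\le C\ep^{c'},
$$
where $c'\in(0,c/2]$ does not depend on $\delta$. Choose $\delta$ so that
$e^{\delta s_i}\le\ep^{-c'/2}$. We have
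$\sigma^2|z-z^*|^2\le C(f+\sigma^2\ep^2)$, so \eqref{rules} gives
$\langle|z-z^*|^2\rangle_s\le C\ep^{c'/2}$ for
$s\le s_i+\gamma^{-1}\log\sigma_0$. Continuing with \eqref{crude}, we obtain
\eqref{ind} for a small $c_i>0$.

\textbf{Detection.}
Choose $s_*$ with $y_*=y(Z_m(s_*))\ne0$, and let $t=(s_m+s_*)/a$. Then $t>0$
for large $n$, and $t\to0$. Put
$\Psi_\pm=e^{-itH_\Lambda}W_k(\pm\kappa e/2)\Psi_0$. Both $H_\Lambda$ and
$\Psi_0$ are invariant under the simultaneous reflection of all the $y_l$. So
\eqref{ind} yields
$$
\norm{(a^{-1}e\cdot x_j\mp y_*)\Psi_\pm}\to0 .
$$
Let $A$ be $\tanh(e\cdot x_j)$ or $W_j(\pi e/(2ay_*))$. Its expectations in
$\Psi_+$ and $\Psi_-$ tend to opposite numbers of modulus one. The modulus of
their difference is at most $\norm{[\tau_t^\Lambda(A),W_k(\kappa e)]}$, which
is at most $2$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
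If $\beta\notin\{0,2,6\}$, Theorem \ref{thm1} contradicts \eqref{LR} for large
$|j-k|$. The case $\beta=2$ is Theorem \ref{thm2} with $N=2$. For $\beta=0$,
the dynamics and the operators $W_j(\xi)$ factor over the two components, and
we apply Theorem \ref{thm2} with $N=1$ to each factor. The case $\beta=6$
reduces to $\beta=0$ by \eqref{rot} and a rescaling of $x$ and $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALN} L. Amour, P. L\'evy-Bruhl, J. Nourrigat, \emph{Dynamics and
Lieb--Robinson estimates for lattices of interacting anharmonic oscillators},
Colloq. Math. 118 (2010).
\bibitem{BCDM} P. Butt\`a, E. Caglioti, S. Di Ruzza, C. Marchioro, \emph{On the
propagation of a perturbation in an anharmonic system}, J. Stat. Phys. 127
(2007).
\bibitem{CSE} M. Cramer, A. Serafini, J. Eisert, \emph{Locality of dynamics in
general harmonic quantum systems}, arXiv:0803.0890.
\bibitem{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral Asymptotics in the
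Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{EG} J. Eisert, D. Gross, \emph{Supersonic quantum communication},
Phys. Rev. Lett. 102 (2009).
\bibitem{FP} C. Fefferman, D. H. Phong, \emph{On positivity of
pseudo-differential operators}, Proc. Nat. Acad. Sci. USA 75 (1978).
\bibitem{HM} M. Hairer, J. C. Mattingly, \emph{Slow energy dissipation in
anharmonic oscillator chains}, Comm. Pure Appl. Math. 62 (2009).
\bibitem{KVS} T. Kuwahara, T. V. Vu, K. Saito, \emph{Effective light cone and
digital quantum simulation of interacting bosons}, Nature Commun. 15 (2024).
\bibitem{LR} E. H. Lieb, D. W. Robinson, \emph{The finite group velocity of
quantum spin systems}, Comm. Math. Phys. 28 (1972).
\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti, L. Triolo,
\emph{Velocity of a perturbation in infinite lattice systems}, J. Stat. Phys.
19 (1978).
\bibitem{M} H. Mizutani, \emph{Strichartz estimates for Schr\"odinger equations
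with variable coefficients and unbounded potentials II. Superquadratic
potentials}, Commun. Pure Appl. Anal. 13 (2014).
\bibitem{NRSS} B. Nachtergaele, H. Raz, B. Schlein, R. Sims,
\emph{Lieb--Robinson bounds for harmonic and anharmonic lattice systems},
Comm. Math. Phys. 286 (2009).
\bibitem{NSSSZ} B. Nachtergaele, B. Schlein, R. Sims, S. Starr, V. Zagrebnov,
\emph{On the existence of the dynamics for anharmonic quantum oscillator
systems}, Rev. Math. Phys. 22 (2010).
\bibitem{YZ} K. Yajima, G. Zhang, \emph{Local smoothing property and Strichartz
inequality for Schr\"odinger equations with potentials superquadratic at
infinity}, J. Differential Equations 202 (2004).
\bibitem{Y1} H. Yoshida, \emph{A type of second order linear ordinary
differential equations with periodic coefficients for which the characteristic
exponents have exact expressions}, Celestial Mech. 32 (1984).
\bibitem{Y2} H. Yoshida, \emph{Existence of exponentially unstable periodic
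solutions and the non-integrability of homogeneous Hamiltonian systems},
Physica D 21 (1986).
\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
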